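# Almost inner derivations: graph Lie algebras of every class, and the structure of AID/Inn

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field $K$. A derivation $D$ is *almost inner* if $D(x)\in[\mathfrak g,x]$ for all $x$. Following [5], write
$$\mathrm{Sha}(\mathfrak g)=\mathrm{AID}(\mathfrak g)/\mathrm{Inn}(\mathfrak g).$$

For a finite simple graph $\Gamma$, let $L(\Gamma)=\bigoplus_{d\ge1}L_d$ be the Lie algebra generated by the vertices, subject to $[a,b]=0$ for non-adjacent $a,b$. Put $\mathfrak g(\Gamma,c)=L(\Gamma)/L_{>c}$. Complete graphs give the free nilpotent Lie algebras.

To my knowledge, the best previous results are these.

* **Vanishing.** Burde, Dekimpe and Verbeke proved $\mathrm{Sha}(\mathfrak g(\Gamma,c))=0$ for $c=2$, and for $c=3$ with $\Gamma$ complete [1, Theorems 4.1 and 5.2]. They later proved it for complete $\Gamma$ and all $c$ in characteristic zero [2, Theorem 2.2].
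* **Large quotients.** $\mathrm{Sha}$ can be abelian of arbitrarily large dimension [1, Proposition 10.1]. Kunyavskii and Ostapenko asked whether it can be non-abelian [5, Question 4.1(i)]. Dietrich and de Graaf [4] answered this in positive characteristic, with a computer-verified example over $\mathbb F_3$. I know of no earlier example in characteristic zero.
* **Non-solvable algebras.** Over an algebraically closed field of characteristic zero, $\mathrm{Sha}(\mathfrak g)=0$ if the radical of $\mathfrak g$ is abelian [2, §5].
* **The ideal conjecture.** It was conjectured in [1, Remark 2.5] that $\mathrm{AID}(\mathfrak g)$ is always an ideal of $\mathrm{Der}(\mathfrak g)$. Serganova and Vaintrob [6] proved this in characteristic zero; see also [7].

The main theorem settles the vanishing problem for all graphs, classes and fields. Let $W(n)=\frac1n\sum_{k\mid n}\mu(k)2^{n/k}$ be the dimension of the degree $n$ part of the free Lie algebra of rank two.

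**Theorem A.** *Let $\Gamma$ be any finite simple graph.*

1. *If $K\neq\mathbb F_2$, then $\mathrm{Sha}(\mathfrak g(\Gamma,c))=0$ for every $c$.*
2. *If $K=\mathbb F_2$, $c\ge3$, and exactly $k$ connected components of $\Gamma$ have two vertices, then*
$$\dim\mathrm{Sha}(\mathfrak g(\Gamma,c))=k\,\bigl(2W(c-1)-W(c)\bigr).$$
*This is nonzero exactly when $k>0$ and either $c\in\{4,6\}$ or $c\ge8$.*

The remaining results concern the other three topics.

**Theorem B.** *Over any field, a finite-dimensional Lie algebra embeds in $\mathrm{Sha}(\mathfrak g)$ for some nilpotent $\mathfrak g$ of class at most $3$ if and only if it is nilpotent of class at most $2$. In particular, $\mathrm{Sha}$ can be non-abelian over every field, including $\mathbb C$.*

**Theorem C.** *Let $\operatorname{char}K=0$.*

1. *Suppose $\mathfrak g$ has a split Levi subalgebra, as it does if $K$ is algebraically closed or $\mathfrak g$ is solvable. Then $\mathrm{Sha}(\mathfrak g)$ is nilpotent.*
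2. *Let $\Delta\ne K$ be a finite-dimensional central division algebra over $K$, and let $\mathfrak s$ be its simple Lie algebra of elements of reduced trace zero. Then $\mathrm{Sha}(\mathfrak s\ltimes\Delta)\cong\mathfrak s$. In particular, a real Lie algebra of dimension $7$ has $\mathrm{Sha}\cong\mathfrak{so}(3)$.*

**Proposition D.** *The ideal conjecture is false over every field of positive characteristic.*

I do not determine whether $\mathrm{Sha}$ of a nilpotent Lie algebra can have class greater than $2$.

We use freely that $\mathrm{AID}$, and hence $\mathrm{Sha}$, commutes with direct sums [1, Proposition 2.9]. Standard facts on Lie algebras can be found in [8].

## 2. Proof of Theorem A

Write $L=L(\Gamma)$ and $V=L_1$. Since $\mathfrak g(\Gamma,c)$ is the direct sum of the algebras of the components of $\Gamma$, we may assume that $\Gamma$ is connected with at least two vertices.

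### 2.1. Reduction to homogeneous maps

Call a linear map $\delta:V\to L_{d+1}$ *tangential of degree $d$* if for each $v\in V$ there is $y_v\in L_d$ with $\delta(v)=[v,y_v]$. Call it *trivial* if $y_v$ can be chosen independently of $v$. The following reduction is the one used in [1, 2].

**Lemma 1.**

(a) *Let $1\le d<c$, and let $D\in\mathrm{AID}(\mathfrak g(\Gamma,c))$ map $V$ into degrees $\ge d+1$. Its leading term $\delta:V\to L_{d+1}$ is tangential. If $\delta$ is trivial, then $D$ minus an inner derivation maps $V$ into degrees $\ge d+2$.*

(b) *A tangential map of degree $c-1\ge1$, extended by zero on degrees $\ge2$, is an almost inner derivation of $\mathfrak g(\Gamma,c)$. It is inner if and only if it is trivial.*

*Proof.* For (a), take the degree $d+1$ part of $D(v)=[v,y]$. In (b), the extension has central image and kills the derived algebra, so it is a derivation. For $v'$ of degrees $\ge2$, it sends $v+v'$ to $[v,y_v]=[v+v',y_v]$. The last assertion follows by taking homogeneous parts. ∎

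By (b) and the case $c=2$ [1, Theorem 4.1], tangential maps of degree $1$ are trivial. Every almost inner derivation maps $V$ into degrees $\ge2$. So $\mathrm{Sha}(\mathfrak g(\Gamma,c))=0$ for all $c$ as soon as all tangential maps of degree $d\ge2$ are trivial.

### 2.2. At least three vertices

The enveloping algebra $A\supset L$ is the monoid algebra of the monoid $M$ generated by the vertices, with $ab=ba$ for non-adjacent $a,b$. It is standard that $M$ is cancellative. For adjacent $a,t$, erasing all other letters maps $M$ homomorphically to the free monoid on $a,t$. In particular, no element of $M$ can begin with both $a$ and $t$, or end with both.

Both $A$ and $L$ are graded by multidegree. If $L_\nu\ne0$ and $\nu$ has total degree at least $2$, then the support of $\nu$ has at least two vertices. It is also connected, since sets of vertices with no edges between them generate commuting subalgebras.

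The next lemma concerns the equation $[a,u]+[b,v]=0$, studied for free Lie algebras in [10] and used in [2].

**Lemma 2.** *Let $u\in L_\nu$ have total degree at least $2$. Let $S$ be the support of $\nu$, and let the vertex $a$ have a neighbour in $S$.*

(i) *If $[a,u]=0$, then $u=0$.*

(ii) *If $b$ is adjacent to $a$, $S\ne\{a,b\}$, and $[a,u]\in[b,L]$, then $u=0$.*

*Proof.* We may assume $L_\nu\ne0$. In (ii), write $[a,u]+[b,v]=0$ with $v$ of multidegree $\nu+a-b$.

Form a finite directed graph on the elements of $M$ of multidegree $\nu+a$. It has an *$a$-edge* $am\to ma$ and a *$b$-edge* $bm\to mb$ for each $m\in M$ of the appropriate multidegree. In (i), use only the $a$-edges.

Each node has at most one incoming and at most one outgoing edge. Label the edges by the coefficients of $m$ in $u$ and $v$ respectively. Our equation says that inflow equals outflow at each node. Hence every edge with a nonzero label lies on a directed cycle.

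Suppose $t\in S$ is adjacent to $a$, with $t\ne b$ in case (ii). The number of letters $a$ preceding the first $t$ drops by one along each $a$-edge and is constant along each $b$-edge. So no cycle contains an $a$-edge, and $u=0$. This proves (i).

In (ii), the set $S\cup\{a,b\}$ is connected and larger than $\{a,b\}$. So some $t\in S\setminus\{a,b\}$ is adjacent to $a$ or to $b$. In the first case $u=0$. In the second, the same argument gives $v=0$, and (i) gives $u=0$. ∎

**Proposition 3.** *If $\Gamma$ is connected with at least three vertices, then over any field every tangential map of degree $d\ge2$ is trivial.*

*Proof.* Write $\delta(v)=[v,y_v]$. Fix $\nu$ of total degree $d$ with $L_\nu\ne0$, and let $S$ be its support. Let $N(S)$ be the set of vertices having a neighbour in $S$. It contains $S$ and is connected. Vertices outside $N(S)$ commute with $L_\nu$.

It suffices to show that the component $(y_a)_\nu$ is the same for all $a\in N(S)$. Indeed, the sum $y$ of these common values over all $\nu$ then satisfies $\delta(a)=[a,y]$ for every vertex $a$.

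For an edge $ab$, linearity of $\delta$ gives
$$[a,y_a-y_{a+b}]+[b,y_b-y_{a+b}]=0.$$
By Lemma 2(ii),
$$(y_a)_\nu=(y_{a+b})_\nu=(y_b)_\nu\qquad\text{if }a,b\in N(S)\text{ and }S\ne\{a,b\}.\tag{1}$$

It remains to treat the edge $ab$ when $S=\{a,b\}$. We may assume that a third vertex $t$ is adjacent to $b$. If $t$ is also adjacent to $a$, apply (1) to $at$ and $tb$.

Otherwise, restrict $\delta$ to the span of $a,b,t$ and compose with the retraction killing all other vertices. This does not change the $\nu$-components. So we may assume that $\Gamma$ is the path $a-b-t$.

For the path, $N(S')$ is the whole vertex set for every connected $S'$ with at least two vertices. Thus $\operatorname{ad}t$ is injective on $L_d$. Writing $\langle\cdot\rangle$ for the generated subalgebra, (1) gives
$$y_a-y_b\in\langle a,b\rangle,\qquad y_t-y_b\in\langle b,t\rangle.$$
The only defining relation is $[a,t]=0$, so there is an automorphism fixing $a,t$ and sending $b$ to $b+t$. Hence also
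$$y_a-y_{b+t}\in\langle a,b+t\rangle,\qquad y_t-y_{b+t}\in\langle b,t\rangle.$$

Therefore $z=y_{b+t}-y_b$ lies both in $\langle b,t\rangle$ and in $\langle a,b\rangle_d+\langle a,b+t\rangle_d$. The retraction $a\mapsto0$ fixes the first space and kills the second, as $d\ge2$. So $z=0$, and
$$[t,y_t]=\delta(b+t)-\delta(b)=[t,y_b].$$
Thus $y_t=y_b$. By symmetry, $y_a=y_b$. ∎

### 2.3. Two vertices and $K\ne\mathbb F_2$

Now $L$ is free on $x,y$ and $A=K\langle x,y\rangle$. We use two standard facts.

* **(F1)** For $0\ne z\in V$, the centralizer of $z$ in $A_d$ is $Kz^d$.
* **(F2)** If $u\in A\setminus K$ and $k\ge2$, then $u^k\notin L$. Indeed, the associated graded algebra of the Poincaré–Birkhoff–Witt filtration is a domain, so $u^k$ has filtration degree at least $2$.

For an indeterminate $\lambda$, write $(y+\lambda x)^k=\sum_{i=0}^k\lambda^i\sigma_{k,i}$. Let $\Sigma_k$ be the span of the $\sigma_{k,i}$.

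**Lemma 4.** *Let $z_1,z_2,z_3\in V$ be pairwise independent, and put $I_n=\bigcap_i[z_i,A_{n-1}]$. Then $I_n\subseteq[x,\Sigma_{n-1}]$ for all $n\ge1$.*

*Proof.* Put $\Phi(t)=xty-ytx$. The identity $\Phi((y+\lambda x)^{k-1})=[x,(y+\lambda x)^k]$ shows that $\Phi(\Sigma_{k-1})=[x,\Sigma_k]$.

We use induction on $n$, starting from $I_1=0$. Let $n\ge2$ and $s\in I_n\subseteq V\otimes A_{n-2}\otimes V$. Choose nonzero $\varphi_i\in V^*$ killing $z_i$. Then $\varphi_i\otimes1\otimes\varphi_i$ kills $s$. The three forms $\varphi_i\otimes\varphi_i$ are independent, so their common kernel is spanned by $x\otimes y-y\otimes x$. Hence $s=\Phi(t)$ with $t\in A_{n-2}$.

Fix $z=z_i$ and choose $m\in V$ with $z\wedge m=x\wedge y$. Then
$$s=ztm-mtz=[z,tm]+[t,m]z.$$
So $[t,m]z=[z,v]$ for some $v\in A_{n-1}$. This forces $zv\in Az$, hence $v=v'z$ and $[t,m]=[z,v']$. Since $z,m$ span $V$, we get $[x,t]\in[z,A_{n-2}]$.

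Thus $[x,t]\in I_{n-1}\subseteq[x,\Sigma_{n-2}]$. By (F1), $t\in\Sigma_{n-2}+Kx^{n-2}=\Sigma_{n-2}$. Hence $s\in[x,\Sigma_{n-1}]$. ∎

**Lemma 5.** *Let $\operatorname{char}K=p>0$ and $d\ge2$. If some $\sigma_{d,j}$ with $0\le j\le d$ lies in $L$, then $d$ is a power of $p$, and $\sigma_{d,i}\notin L$ for all multiples $i$ of $p$ with $0\le i\le d$.*

*Proof.* Elements of $L$ are primitive for the coproduct of $A$. The component of the coproduct of $\sigma_{d,j}$ in $A_k\otimes A_{d-k}$ is
$$\binom dk\sum_l\sigma_{k,l}\otimes\sigma_{d-k,j-l},$$
and the sum is nonzero. So $p\mid\binom dk$ for $0<k<d$, and $d$ is a power of $p$.

Let $\widehat L$ be the span of all $u^{p^k}$ with $u\in L$ and $k\ge0$. Since $\operatorname{ad}(u^{p^k})=(\operatorname{ad}u)^{p^k}$, we have $[\widehat L,\widehat L]\subseteq L$. Jacobson's formula says that $(u+v)^p-u^p-v^p$ is a linear combination of iterated commutators of $u,v$. Hence $\widehat L$ is closed under $p$-th powers, and for $r_l\in\widehat L$,
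$$\Bigl(\sum_l\lambda^lr_l\Bigr)^p\equiv\sum_l\lambda^{pl}r_l^p\pmod{L[\lambda]}.$$
By induction all $\sigma_{p^k,l}$ lie in $\widehat L$, and $\sigma_{d,pl}\equiv(\sigma_{d/p,l})^p \pmod L$. Now apply (F2). ∎

**Proposition 6.** *If $|K|\ge3$, every tangential map of degree $d\ge2$ is trivial.*

*Proof.* After subtracting a trivial map, $\delta(x)=0$. Then for each $\lambda\in K$ there is $v_\lambda\in L_d$ with $\delta(y)=[y+\lambda x,v_\lambda]$. By Lemma 4, $\delta(y)\in[x,\Sigma_d]$.

Write $\sigma_i=\sigma_{d,i}$ and $\sigma_{d+1}=0$. Since $y+\lambda x$ commutes with its powers, $[x,\sigma_i]=-[y,\sigma_{i+1}]$. Hence $\delta(y)=\sum_{j=1}^dc_j[y,\sigma_j]$ for some $c_j\in K$. Put
$$f_i(\lambda)=\sum_{j=1}^ic_j\lambda^{i-j},\qquad u_\lambda=\sum_{i=1}^df_i(\lambda)\sigma_i.$$
As $f_i-\lambda f_{i-1}=c_i$, we have $[y+\lambda x,u_\lambda]=\delta(y)$.

By (F1), $u_\lambda-v_\lambda$ is a multiple of $(y+\lambda x)^d$. Neither term contains the word $y^d$, so $u_\lambda=v_\lambda\in L$. Separating bidegrees gives $f_i(\lambda)\sigma_i\in L$ for all $i$ and all $\lambda\in K$.

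Suppose $\delta(y)\ne0$, and let $j$ be least with $c_j\ne0$. For $i\ge j$, the polynomial $f_i$ has degree exactly $i-j$. Therefore
$$\sigma_i\in L\quad\text{whenever } j\le i\le d\text{ and } i-j<|K|.$$
In characteristic zero this gives $\sigma_d=x^d\in L$, contradicting (F2).

In characteristic $p$, it gives $\sigma_j\in L$, so $p\mid d$ by Lemma 5. The least multiple $i\ge j$ of $p$ then satisfies $i\le d$ and $i-j<p\le|K|$. So $\sigma_i\in L$, contradicting Lemma 5. ∎

Lemma 1 and Propositions 3 and 6 prove Theorem A(1).

### 2.4. Two vertices and $K=\mathbb F_2$

Put $w=[x,y]$. The next proof uses the familiar correspondence between symplectic derivations and cyclically invariant tensors, as in Kontsevich's noncommutative symplectic geometry.

**Lemma 7.** *Let $\delta$ be a derivation of $L$ of degree $d\ge3$ with $\delta(z)\in[z,L]$ for $z=x,y,w$. Then $\delta$ is inner.*

*Proof.* After subtracting an inner derivation, $\delta(w)=0$. The conditions are bihomogeneous, so we may assume that $\delta$ is bihomogeneous. Extend it to $A$.

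Let $\mathcal E_{s,r}$ be the space of derivations $\varepsilon$ of $A$ with $\varepsilon(w)=0$, $\varepsilon(x)\in[x,A]$ and $\varepsilon(y)\in[y,A]$, for which
$$H=\varepsilon(x)y-\varepsilon(y)x$$
has degree $s$ in $x$ and $r$ in $y$. The element $H$ determines $\varepsilon$. The equation $\varepsilon(w)=0$ says $H=y\varepsilon(x)-x\varepsilon(y)$, so $H$ is invariant under cyclic rotation of words.

Suppose $r\ge3$. Encode $\varepsilon(x)$ as a commutative polynomial $h$ of degree $s$ by
$$x^{i_1}yx^{i_2}\cdots yx^{i_r}\mapsto t_1^{i_1}\cdots t_r^{i_r}.$$
By rotation invariance, $h$ determines $H$ and is invariant under cyclic permutation of the variables. Left and right multiplication by $x$ correspond to multiplication by $t_1$ and $t_r$. So $t_1-t_r$ divides $h$.

Hence $h$ is divisible by the product of the $r$ cyclic shifts of $t_1-t_r$, which are pairwise non-proportional. Thus $\mathcal E_{s,r}=0$ for $s<r$, and $\dim\mathcal E_{r,r}\le1$. The same holds with $x$ and $y$ exchanged.

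For $\delta$ we have $r+s=d+2\ge5$. So either $\delta=0$, or $r=s\ge3$. In the latter case $\mathcal E_{r,r}$ contains the nonzero derivation $\operatorname{ad}(w^{r-1})$, so $\delta=\kappa\operatorname{ad}(w^{r-1})$ with $\kappa\in K$. Now $\delta(x)\in[x,L]$ and (F1) give $\kappa w^{r-1}\in L$. By (F2), $\kappa=0$. ∎

*Proof of Theorem A(2).* By Proposition 3, only the two-vertex components contribute. Over $\mathbb F_2$, the nonzero vectors of $V$ are $x$, $y$ and $x+y$. For $d\ge2$, the elements $y_v$ are unique by (F1), and subtracting a unique trivial map makes $y_{x+y}=0$. So tangential maps of degree $d$, modulo trivial ones, form the kernel of the surjection
$$L_d\oplus L_d\to L_{d+1},\qquad(u,v)\mapsto[x,u]+[y,v].$$
This kernel has dimension $k_d=2W(d)-W(d+1)$. In particular, $k_2=0$.

Let $D$ be almost inner with leading term $\delta$ of degree $d$, where $3\le d\le c-2$. Extend $\delta$ to a derivation of $L$. The degree $d+2$ part of the condition on $D(w)$ gives $\delta(w)\in[w,L_d]$. So $\delta$ is trivial by Lemma 7. By Lemma 1, only degree $c-1$ contributes, and $\dim\mathrm{Sha}=k_{c-1}$.

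For $d=2,\dots,8$ one computes $k_d=0,1,0,3,0,6,4$. From $\sum_{j\mid n}jW(j)=2^n$ we get $2^n-2^{\lfloor n/2\rfloor+1}<nW(n)\le2^n$. Hence
$$d\,k_d>\frac{2^{d+1}}{d+1}-2^{\lfloor d/2\rfloor+2}>0\qquad(d\ge9).\qquad∎$$

## 3. Proof of Theorem B

An almost inner derivation maps each term of the lower central series into the next. So if $\mathfrak g$ has class at most $3$, any product of three of them is zero. This proves necessity.

Conversely, let $\mathfrak h$ have class at most $2$. Taking quotients by hyperplanes of $[\mathfrak h,\mathfrak h]$ embeds $\mathfrak h$ in a finite direct sum of nilpotent algebras with derived algebra of dimension at most one. Each of these embeds in a Heisenberg algebra. So it suffices to embed the Heisenberg algebra of dimension $2m+1$ for each $m\ge1$.

The construction uses a matrix pencil with Jordan blocks. Pencils were used to study almost inner derivations in class two in [3].

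### 3.1. The algebra

Let $P$ have basis $e_1,e_2,e_3$ and $y_i,y_i',u_i$ for $1\le i\le m$. Define $N\in\operatorname{End}P$ by
$$e_1\mapsto e_2\mapsto e_3\mapsto0,\qquad y_i\mapsto y_i'\mapsto0,\qquad u_i\mapsto0.$$
Put $\ell=e_2^*$. For $\zeta=(\zeta_0,\zeta_1)\in K^2$, put $N_\zeta=\zeta_0+\zeta_1N$. Regard $\Lambda^2P$ as a subspace of $P\otimes P$ via $p\wedge q=p\otimes q-q\otimes p$.

Let $Q$ be the span of all $y_i\wedge p$ with $\ell(p)=0$. Let $R\subseteq P\otimes P$ be spanned by $Q$ and all elements
$$(1\otimes N_\zeta)(y_i\wedge p)+\zeta_0\,p\otimes u_i\qquad(p\in P,\ \zeta\in K^2,\ 1\le i\le m).\tag2$$
Then $R$ contains $R_0=Q+(1\otimes N)Q$.

View tensors as bilinear forms on $P^*$, and let $E^*$ be the span of $e_1^*,e_2^*,e_3^*$. For $\rho\in R$, $\varphi,\psi\in E^*$ and every $i$,
$$\rho(\varphi,\psi)=0,\qquad\rho(u_i^*,\varphi)=0,\tag3$$
$$\rho(y_i^*,\varphi)+\rho(\varphi,y_i^*)+\rho(\varphi N,y_i'^*)=0,\tag4$$
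$$\rho(\ell,u_i^*)+\rho(\ell,y_i^*)=0.\tag5$$
These are checked directly on the spanning elements $y_k\wedge p$ (with $\ell(p)=0$), $y_k\wedge p+p\otimes u_k$, and $y_k\otimes Np-p\otimes y_k'$.

Let $\mathfrak a=P\oplus(\Lambda^2P/Q)$ be the two-step nilpotent algebra with $[p,q]=p\wedge q$. It acts on
$$X=X_0\oplus X_1\oplus X_2=K^2\oplus P\oplus(P\otimes P)/R$$
as follows. For $p\in P$, $\omega\in\Lambda^2P$, $\zeta\in X_0$ and $\eta\in X_1$, put
$$p\cdot\zeta=N_\zeta p\in X_1,\qquad p\cdot\eta=p\otimes\eta\in X_2,\qquad\omega\cdot\zeta=(1\otimes N_\zeta)\omega\in X_2.$$
All other products are zero. This is well defined because $R_0\subseteq R$. It is an action because $p\otimes N_\zeta q-q\otimes N_\zeta p=(1\otimes N_\zeta)(p\wedge q)$.

Let $\mathfrak g=\mathfrak a\ltimes X^*$, with $X^*$ abelian and $[f,a]=f\circ a$. It has class at most $3$, being graded by
$$\mathfrak g_1=P\oplus X_2^*,\qquad\mathfrak g_2=(\Lambda^2P/Q)\oplus X_1^*,\qquad\mathfrak g_3=X_0^*.$$

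### 3.2. The derivations

Write $a=p+\omega\in\mathfrak a$ and $\chi=\zeta+\eta+\theta\in X$.

Define $d_i\in\operatorname{End}X$ by $d_i\chi=\zeta_0u_i\in X_1$. Since the elements (2) vanish in $X_2$, we have $d_i\circ a-a\circ d_i=[y_i,a]$ on $X$. Hence
$$D_i(a,f)=([y_i,a],\,-f\circ d_i)$$
is a derivation of $\mathfrak g$.

Let $\widetilde X$ be the module defined like $X$, with $R_0$ in place of $R$. The functional $\gamma_j=\ell\otimes u_j^*$ kills $R_0$, so it defines an element of $\widetilde X_2^*$. Since $\mathfrak a$ kills $\widetilde X_2$, the algebra $\mathfrak g$ is an ideal of $\mathfrak a\ltimes\widetilde X^*$. So $\operatorname{ad}\gamma_j$ restricts to a derivation $C_j$ of $\mathfrak g$. It takes values in $X^*$, and
$$C_j(a,f):\ \chi\mapsto\gamma_j\bigl(p\otimes\eta+(1\otimes N_\zeta)\omega\bigr).$$

The definitions give $[D_i,D_j]=[C_i,C_j]=0$. Moreover, $[D_i,C_j](a,f)$ is the element of $X^*$ given by
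$$\chi\mapsto-\gamma_j\bigl(\zeta_0\,p\otimes u_i+(1\otimes N_\zeta)(y_i\wedge p)\bigr)=-\delta_{ij}\,\ell(p)\zeta_0.$$
So $[D_i,C_j]=-\delta_{ij}F$, where $F(a,f)$ is the functional $\chi\mapsto\ell(p)\zeta_0$. For degree reasons, $F$ commutes with all $D_i$ and $C_j$.

The derivation $F$ is not inner. If $F=\operatorname{ad}(b,f)$, then $f(N_\zeta p)=\ell(p)\zeta_0$ for all $p$ and $\zeta$. Taking $p=e_2$, $\zeta=(1,0)$ gives $f(e_2)=1$. Taking $p=e_1$, $\zeta=(0,1)$ gives $f(e_2)=0$, a contradiction.

We thus have a homomorphism from the Heisenberg algebra to $\mathrm{Der}(\mathfrak g)/\mathrm{Inn}(\mathfrak g)$. It is nonzero on the centre, hence injective.

### 3.3. The derivations are almost inner

Let $x=(a,f)$, and let $\xi=(\alpha,\chi)\in\mathfrak a^*\oplus X=\mathfrak g^*$ vanish on $[x,\mathfrak g]$. This means
$$a\cdot\chi=0,\qquad\alpha([a,b])+f(b\cdot\chi)=0\quad\text{for all }b\in\mathfrak a.\tag6$$
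The first equation says that $N_\zeta p=0$ and that $\rho=p\otimes\eta+(1\otimes N_\zeta)\omega$ lies in $R$. We must show that
$$\xi(C_ix)=\gamma_i(\rho)\qquad\text{and}\qquad\xi(D_ix)=\alpha([y_i,p])-\zeta_0f(u_i)$$
both vanish.

**Case 1: $\zeta_0\ne0$.** Then $N_\zeta$ is invertible, so $p=0$. By (3) with $\varphi=\ell N_\zeta^{-1}$, we have $\omega(u_i^*,\ell)=0$. Since $u_i^*N=0$ and $\omega$ is alternating,
$$\gamma_i(\rho)=\zeta_0\,\omega(\ell,u_i^*)=0.$$
Next write $\eta=N_\zeta q$ and put $b=u_i+(y_i-u_i)\wedge q$. Using (2),
$$b\cdot\chi=\zeta_0u_i+\bigl((1\otimes N_\zeta)(y_i\wedge q)+\zeta_0\,q\otimes u_i\bigr)=\zeta_0u_i.$$
As $a$ is central in $\mathfrak a$, (6) gives $\zeta_0f(u_i)=0$. So $\xi(D_ix)=0$.

**Case 2: $\zeta_0=0$ and $\ell(p)=0$.** Then $[y_i,p]=0$, so $\xi(D_ix)=0$. Also $\gamma_i(\rho)=0$, because $\ell(p)=0$ and $u_i^*N=0$.

**Case 3: $\zeta_0=0$ and $\ell(p)\ne0$.** Let $\bar p$ be the component of $p$ in the span of $e_1,e_2,e_3$. Then $N\bar p\ne0$. It follows that $\zeta_1=0$, so $\rho=p\otimes\eta$. As $N$ is nilpotent, $\bar p$ and $N\bar p$ are independent.

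By (3) with $\varphi=\ell$, the space $E^*$ kills $\eta$. Now (4) gives
$$y_i^*(\eta)\,\bar p+y_i'^*(\eta)\,N\bar p=0,$$
so $y_i^*(\eta)=y_i'^*(\eta)=0$ for all $i$. Then (5) gives $u_i^*(\eta)=0$. Hence $\eta=0$ and $\rho=0$. Finally, $\chi\in X_2$ is killed by $\mathfrak a$, so (6) gives $\alpha([y_i,p])=0$.

Thus all $D_i$ and $C_i$, and therefore $F$, are almost inner. ∎

## 4. Proof of Theorem C

### 4.1. Split Levi subalgebra

Write $\mathfrak g=\mathfrak s\ltimes\mathfrak r$, with $\mathfrak s$ split semisimple (possibly zero) and $\mathfrak r$ the radical. The ideal $\mathfrak m=[\mathfrak g,\mathfrak r]$ is nilpotent. Let $U=\mathfrak m/[\mathfrak m,\mathfrak m]$, and let $\overline U=U/\operatorname{rad}U=\mathfrak m/J$ be its largest semisimple quotient as a $\mathfrak g$-module. Consider the Lie algebra
$$\mathfrak u=\{D\in\mathrm{Der}(\mathfrak g):D\mathfrak g\subseteq\mathfrak m,\ D\mathfrak m\subseteq J\}.$$

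Any derivation with image in $\mathfrak m$ acts on $U$ as a module endomorphism, since $[D,\operatorname{ad}x]=\operatorname{ad}(Dx)$. If $D\in\mathfrak u$, this endomorphism has image in $\operatorname{rad}U$ and so is nilpotent. The lower central factors of $\mathfrak m$ are quotients of tensor powers of $U$. Hence $D$ is nilpotent on $\mathfrak m$, and so on $\mathfrak g$. By Engel's theorem, $\mathfrak u$ is nilpotent. It therefore suffices to prove
$$\mathrm{AID}(\mathfrak g)\subseteq\mathrm{Inn}(\mathfrak g)+\mathfrak u.$$

Let $D$ be almost inner. By Whitehead's lemma we may assume $D\mathfrak s=0$. Then $D\mathfrak g=D\mathfrak r\subseteq\mathfrak m$.

Let $\mathfrak n\subseteq\mathfrak s$ be the sum of the positive root spaces, and let $e$ be a sum of nonzero root vectors, one for each simple root. The centralizer of $e$ in $\mathfrak s$ lies in $\mathfrak n$ [9]. The idea of testing $D$ against such an element comes from [2, §5].

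For $v\in\mathfrak m$, write
$$Dv=D(e+v)=[s+r,e+v],\qquad s\in\mathfrak s,\ r\in\mathfrak r.$$
Reducing modulo $\mathfrak r$ gives $[s,e]=0$, so $s\in\mathfrak n$. By Weyl's theorem, $\mathfrak r$ is the sum of $\mathfrak m$ and a trivial $\mathfrak s$-module, so $[r,e]\in[\mathfrak n,\mathfrak m]$. Consequently, on $T=\overline U/\mathfrak n\overline U$,
$$Dv\in\mathfrak r\cdot v\qquad\text{for all }v\in T.\tag7$$

The unital associative algebra generated by $\mathfrak g$ in $\operatorname{End}\overline U$ is semisimple, and $\mathfrak r$ maps into its centre. So the unital algebra $B$ generated by $\mathfrak r$ in $\operatorname{End}T$ is a product of fields. It commutes with $D$.

Choose $v_0\in T$ with zero annihilator in $B$, and write $T=Bv_0\oplus T'$ as $B$-modules. By (7), there is $r_0\in\mathfrak r$ such that $D'=D-\operatorname{ad}r_0$ kills $v_0$, and hence $Bv_0$. Property (7) also holds for $D'$. For $v\in T'$ we therefore have $D'v\in T'$, and
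$$D'v=D'(v_0+v)=\beta(v_0+v)\quad\text{for some }\beta\in B.$$
This forces $\beta v_0=0$, so $\beta=0$. Thus $D'T=0$.

The submodule $Y=D'\overline U$ therefore lies in $\mathfrak n\overline U$. It is a direct summand of $\overline U$, so $Y=\mathfrak nY$. Since $\mathfrak n$ acts nilpotently, $Y=0$. Hence $D'\in\mathfrak u$. ∎

### 4.2. Division algebras

Let $\mathfrak s$ act on the abelian Lie algebra $\Delta$ by left multiplication, so that
$$[(a,v),(b,w)]=([a,b],\,aw-bv).$$
This is analogous to Sah's construction of groups, described in [4]. Put $R_d(a,v)=(0,vd)$ for $d\in\Delta$.

Modulo inner derivations, every derivation kills $\mathfrak s$. Such a derivation preserves the radical $\Delta$ and commutes there with left multiplication by $K+\mathfrak s=\Delta$. So it equals some $R_d$. The centralizer of $\mathfrak s$ in $\mathfrak s\ltimes\Delta$ is zero, so $R_d$ is inner only for $d=0$.

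If $R_d$ is almost inner, evaluation at $(0,1)$ gives $d\in\mathfrak s$. Conversely, for $d\in\mathfrak s$,
$$R_d(a,v)=\begin{cases}[(a,v),(0,a^{-1}vd)]&\text{if }a\ne0,\\ [(vdv^{-1},0),(0,v)]&\text{if }a=0,\ v\ne0.\end{cases}$$
So $d\mapsto-R_d$ induces an isomorphism $\mathfrak s\to\mathrm{Sha}(\mathfrak s\ltimes\Delta)$. The real quaternions give the $7$-dimensional example. ∎

## 5. Proof of Proposition D

Let $\operatorname{char}K=p$ and $O=K[t]/(t^p)$. Let $\mathfrak g=Ox\oplus Oy\oplus Oz$ be the Heisenberg algebra over $O$, with $[x,y]=z$, viewed as a Lie algebra over $K$. Define
$$D(ax+by+cz)=a(0)\,z.$$
This map has central image and kills $[\mathfrak g,\mathfrak g]$, so it is a derivation. If $v=ax+by+cz$ has $a(0)\ne0$, then $a$ is a unit and $Dv=[v,\,a(0)a^{-1}y]$. Otherwise $Dv=0$. So $D$ is almost inner.

In characteristic $p$, the operator $\partial=d/dt$ is well defined on $O$ and acts coefficientwise as a derivation of $\mathfrak g$. But
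$$[D,\partial](tx)=z\notin tOz=[\mathfrak g,tx].$$
Hence $[D,\partial]$ is not almost inner. ∎
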